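\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BDCR}{\mathit{BDCR}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\from}{\leftarrow}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\cur}{{\circ}}
\newcommand{\lp}[1]{{\bullet_{#1}}}
\newcommand{\lm}{{\triangleright}}

\begin{document}

\title{Decreasing Diagrams and a Complexity Hierarchy for Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decreasing diagrams technique derives confluence from a labelling of the rewrite steps. The number of labels has been proposed as a complexity measure for confluence, but it collapses: two labels suffice for countable systems and three for all systems. We show that the collapse disappears when the elementary diagrams have bounded size, and we determine exactly what the number of labels then measures.

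Let $F_2,F_3,\ldots$ be the exponential function, the tower function, and so on up Ackermann's hierarchy, and let $n\ge 2$. The peaks of a system can be lifted, with linear overhead, to a system with $n$ labels and bounded diagrams if and only if its peaks of length $m$ can be tiled with $F_n(O(m))$ tiles of bounded size. So finitely many labels correspond precisely to primitive recursive tilings. Every finite level is attained by a finite string rewrite system. For these systems, each label that is saved costs exactly one level in the growth of the diagrams.

Finally, we show that no decidable generalisation of decreasing diagrams captures all sound finite local criteria: soundness of such criteria is $\Pi^0_2$-complete.
\end{abstract}

\maketitle

\section{Introduction}

A rewrite relation $\to$ is \emph{confluent} if every peak $b\from^* a\to^* b'$ can be closed by a valley $b\to^* d\from^* b'$. It is \emph{terminating} if it admits no infinite reduction.

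Methods for proving termination can be ranked by the lengths of the reductions that they permit. These lengths are doubly exponential for polynomial interpretations~\cite{HL}, primitive recursive for the multiset path order~\cite{Hof}, and multiply recursive for the lexicographic path order~\cite{Wei}.

Endrullis, Klop and Overbeek~\cite{EKO} looked for a comparable hierarchy for confluence. They started from decreasing diagrams~\cite{Bru,Oos94}, and asked whether the size of the label set measures the complexity of a confluence problem. They found that two labels suffice for every countable confluent system. Ivanov~\cite{Iva} showed that three suffice at cardinality $\aleph_1$. Recently Endrullis, Ivanov and van Raamsdonk~\cite{EIR} showed that three always suffice.

\emph{Where has the complexity gone?} In the two-label construction a local peak is closed by travelling to a cofinal reduction, and that reduction may be arbitrarily far away. Thus the elementary diagrams may be arbitrarily large. A proof that checks finitely many diagram shapes does not have this freedom. This raises three questions:
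\begin{enumerate}
\item If the diagrams have bounded size, does every further label add strength?
\item Which property of the unlabelled system does the number of labels measure?
\item How large must the diagrams become if we insist on fewer labels?
\end{enumerate}

\subsection*{Contribution and outline}

We answer all three. Our main result is Theorem~\ref{thm:main}. Confluence can be proven with $n\ge2$ labels and bounded diagrams, possibly after lifting to an auxiliary system, \emph{if and only if} peaks of length $m$ can be tiled with $F_n(O(m))$ bounded tiles. So two labels correspond to exponential area, three to a tower of exponentials, and finitely many to primitive recursive area. With $\omega$ labels one obtains all systems that can be tiled with bounded tiles, and larger ordinals add nothing. The two directions are proven in Sections~\ref{sec:upper} and~\ref{sec:converse}.

The auxiliary system is needed for our proof of the `if' direction only. The upper bound applies directly to every bounded labelling, and strictness needs no lifting either. In Section~\ref{sec:strict} we give, for each $n\ge2$, a finite string rewrite system that has a rule labelling with $n$ labels and no bounded labelling with fewer.

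Section~\ref{sec:price} shows that, for the configurations of this system and $2\le k<n$, the best labelling with $k$ labels has diagrams that grow at level $n-k+1$. Section~\ref{sec:criteria} treats finite local criteria that need not be decreasing.

\subsection*{Related work}

Ketema and Simonsen~\cite{KS} introduced the length of shortest valleys as a complexity measure. They showed that it can exceed any given computable function, and bounded it for orthogonal systems. That tiling with decreasing diagrams terminates is due to van Oostrom~\cite{Oos94}; see~\cite{KOV} for a geometric proof and~\cite{FO} for proofs by rewriting conversions. We are not aware of earlier bounds in terms of the number of labels.

The area of a tiling is a directed analogue of the Dehn function of a group. Our fast-growing tiles combine the Baumslag--Solitar doubling relation with the relations of the hydra groups of Dison and Riley~\cite{DR}. Our string rewrite systems execute loop programs in the style of Meyer and Ritchie~\cite{MR}. The tiling process in Section~\ref{sec:criteria} is Dehornoy's subword reversing~\cite{Deh}.

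\section{Preliminaries}

An \emph{abstract rewrite system (ARS)} $\A=(A,\to)$ is a set with a binary relation. An \emph{empty step} leads from an object to itself, and $\to^\equiv$ denotes a step or an empty step.

A \emph{conversion} is a finite sequence of steps, read from left to right. Each step is traversed \emph{forwards} ($\to$) or \emph{backwards} ($\from$). Conversions may contain empty steps in either direction, and these count towards the length. A \emph{peak} is a conversion $\from^*\cdot\to^*$ and a \emph{valley} is a conversion $\to^*\cdot\from^*$. The two reductions are the \emph{sides}. A peak is \emph{local} if each side is a single step.

\begin{definition}[Decreasing labelling~\cite{Oos94}]
A \emph{labelling} with labels below an ordinal $\lambda$ is a family $(\to_\alpha)_{\alpha<\lambda}$ whose union is $\to$. We write $\to_{<\alpha}$ for the union of the $\to_\gamma$ with $\gamma<\alpha$. The labelling is \emph{decreasing} if every local peak $b\from_\alpha a\to_\beta b'$ is closed by a valley
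\begin{equation}\label{eq:dd}
b\;\to^*_{<\alpha}\cdot\to^\equiv_\beta\cdot\to^*_{<\mu}\cdot\from^*_{<\mu}\cdot\from^\equiv_\alpha\cdot\from^*_{<\beta}\;b',
\qquad \mu=\max(\alpha,\beta).
\end{equation}
Such a valley is a \emph{decreasing diagram}. Its \emph{size} is the length of its longer side.
\end{definition}

Partially ordered label sets give nothing more, since each label can be replaced by its rank.

\begin{definition}[Ackermann's hierarchy]
Let $F_1(m)=2m$ and $F_{k+1}(m)=F_k^m(1)$, where superscripts denote iteration. A function has \emph{level $k$} if, on the positive integers, it is bounded by $F_k^r$ for some $r$.
\end{definition}

So $F_2(m)=2^m$, and $F_3(m)$ is a tower of $m$ twos. The following facts are standard consequences of $F_{k+1}(m+1)=F_k(F_{k+1}(m))$. The functions $F_k$ are increasing, and for $m,m'\ge1$:
\begin{gather}
2m\le F_k(m)\le F_{k+1}(m),\qquad F_k(m)+F_k(m')\le F_k(m+m'),\label{eq:super}\\
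F_k^r(m)\le F_{k+1}(r+m),\qquad F_k(m)^2\le F_k(2m)\ \text{ if }k\ge2,\label{eq:iter}\\
F_k^r(rm)<F_{k+1}(m)\quad\text{for fixed $r$ and all large $m$.}\label{eq:dom}
\end{gather}
For $k\ge2$, level $k$ is closed under sums, products and composition. If $g$ is increasing and has level $k$, then $m\mapsto g^m(m)$ has level $k+1$. A function has a primitive recursive bound if and only if it has some level.

We also use the variants
\[
f_1(y)=2y,\qquad f_k(0)=0,\qquad f_k(y+1)=f_{k-1}(f_k(y))+2\quad(k\ge2).
\]
By induction, $f_k$ is increasing, has level $k$, and satisfies $f_k(y)\ge F_k(y)$ for $y\ge1$. Hence
\begin{equation}\label{eq:f}
f_{n-1}^r(1)\ge F_n(r).
\end{equation}

\section{Bounded Diagrams, Tilings and Covers}

\begin{definition}[Bounded labelling]
A decreasing labelling is \emph{bounded} if there is a $c$ such that every local peak has a decreasing diagram of size at most $c$. Let $\BDCR_\lambda$ be the class of ARSs that have a bounded decreasing labelling with labels below $\lambda$.
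\end{definition}

\begin{example}[Rule labelling~\cite{Oos08}]\label{ex:rule}
Take a finite linear term rewrite system, and label every step by a number attached to its rule. A local peak without overlap is closed by at most one step on each side, with unchanged labels. Every other local peak is trivial or an instance of one of finitely many critical peaks. So if the critical peaks have decreasing diagrams, then the labelling is decreasing and bounded.
\end{example}

In~\cite{EKO} first-order definability was considered as a second possible source of a hierarchy. Boundedness is exactly what makes the technique first-order.

\begin{proposition}
View a labelling with finitely many labels as a structure with one binary relation per label. It is decreasing and bounded if and only if every elementarily equivalent structure is decreasing.
\end{proposition}

\begin{proof}
Having decreasing diagrams of size at most $c$ is expressed by one sentence. Suppose that this sentence fails for every $c$. Then some fixed pair of labels admits, for every $c$, a local peak without a diagram of size at most $c$. By compactness, some elementarily equivalent structure has a local peak without any decreasing diagram.
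\end{proof}

The next notion does not mention labels.

\begin{definition}[Tiling]
A \emph{$c$-move} replaces a peak inside a conversion by a valley with the same endpoints, where each of the four sides has between $1$ and $c$ steps. A \emph{$c$-tiling} of a peak first inserts some empty steps into its sides, and then applies $c$-moves until a valley is reached. Its \emph{area} is the number of insertions plus the number of moves.
\end{definition}

Confluence is often proven in an auxiliary system, for instance one with marked terms or with additional derivable rules~\cite{NFM}. We allow this when the overhead is linear.

\begin{definition}[Cover]
An ARS $\B$ \emph{covers} $\A$ if there are a constant $c$ and a map $\varphi$ with the following properties.
\begin{enumerate}
\item It sends objects of $\B$ to objects of $\A$. It sends each step $b\to b'$ to a reduction from $\varphi(b)$ to $\varphi(b')$ of between $1$ and $c$ possibly empty steps.
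\item Every peak of $\A$ of length $m\ge1$ is, up to empty steps, the image of a peak of $\B$ of length at most $cm$.
\end{enumerate}
\end{definition}

Every system covers itself, and a system covered by a confluent one is confluent.

\begin{theorem}\label{thm:main}
Let $\A$ be an ARS.
\begin{enumerate}
\item[(i)] Let $2\le n<\omega$. Then $\A$ is covered by a system in $\BDCR_n$ if and only if there is a $c$ such that every peak of length $m\ge1$ has a $c$-tiling of area at most $F_n(cm)$.
\item[(ii)] Let $\lambda\ge\omega$. Then $\A$ is covered by a system in $\BDCR_\lambda$ if and only if there is a $c$ such that every peak has a $c$-tiling.
\end{enumerate}
\end{theorem}

\section{From Labels to Tilings}\label{sec:upper}

Fix a decreasing labelling with labels below $\lambda$. Empty steps may carry any label $\le\lambda$.

For every local peak we fix one valley of the form~\eqref{eq:dd} in which the two optional steps are present, as empty steps if necessary. These two steps are the \emph{successors} of the steps of the peak, and we identify a step with its successors. If a step of the peak is empty, we fix the valley that consists of the other step and an empty step, with unchanged labels.

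In this section a \emph{move} replaces a local peak by its fixed valley. If the labelling is bounded, we choose the valleys so that all moves are $c$-moves for one $c$.

The shape~\eqref{eq:dd} gives the following fact and its mirror image.
\begin{itemize}
\item[$(\star)$] Let $\gamma<\alpha$. A move on $\from_\alpha\cdot\to_\gamma$ puts only labels below $\alpha$ to the left of the $\alpha$-step, and only labels below $\gamma$ to its right.
\end{itemize}
Thus a large step may leave smaller steps in its own way. For this reason we use induction on conversions that are enclosed by two large steps.

\begin{definition}[Gate]
A \emph{gate of order $k$} is a conversion $\from_\alpha\cdot\,C\,\cdot\to_\beta$ in which $\alpha,\beta\ge k$ and all labels in $C$ are below $k$. The two outer steps are its \emph{posts}. A sequence of moves \emph{closes} the gate if it ends in
\[
P\,\cdot\from_\alpha\cdot\to_\beta\cdot\,Q,
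\]
where the displayed steps are the posts, the labels in $P$ are below $\alpha$, and the labels in $Q$ are below $\beta$.
\end{definition}

\begin{lemma}\label{lem:gate}
Every gate can be closed. If the labelling is bounded and $1\le k<\omega$, then there is a constant $C_k$ such that every gate of order $k$ and length $m$ can be closed with final length at most $F_k(C_km)$.
\end{lemma}

\begin{proof}
We use induction on $k$. A gate of order $0$ is already closed. A gate of limit order is also a gate of smaller order.

Let $k=1$. A move on two $0$-steps yields a forward $0$-step followed by a backward $0$-step. So we can sort $C$ into a valley of the same length. By $(\star)$ with $\gamma=0$, the left post then passes the forward steps one by one, leaving nothing on its right. The right post passes the backward steps in the same way. These are fewer than $m$ moves, and each adds at most $2c-2$ steps. So the final length is at most $2cm=F_1(cm)$.

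Now take a gate of order $k+1$ with $k\ge1$. Call the steps with label $k$ between the posts \emph{big}. Call the big steps and the posts \emph{marked}. A backward and a forward marked step form an \emph{open pair} if the backward one is on the left.

In one \emph{round} we treat every open pair that has no marked step between its members, except the pair of posts. These pairs span disjoint segments, and each segment is a gate of order $k$. We close each segment by the induction hypothesis, and then apply one move to the resulting local peak.

Each treated pair has now changed places. If both members are big, all other new steps have labels below $k$. If one member is a post, then by $(\star)$ the big step has left the space between the posts, and it is no longer marked. In that case all new steps outside the post have labels below that of the post, and all new steps inside have labels below $k$. So no big step and no open pair is ever created.

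Suppose that there are initially $p$ backward and $q$ forward big steps. Number the forward marked steps $1,\ldots,q+1$ from left to right. Number the backward ones $1,\ldots,p+1$ from right to left. Consider an open pair whose sum of numbers is least. A marked step between its members would give an open pair with a smaller sum. So this pair is treated in the next round, unless it is the pair of posts.

Hence the least sum increases in every round. It starts at $2$ or more, and the posts are the only pair with the largest sum $p+q+2$. After at most $p+q$ rounds no other pair is open. Then no big step remains, because a big step forms an open pair with a post. What lies between the posts is now a gate of order $k$, and we close it in one last round. There are at most $m$ rounds in total.

Let the labelling be bounded and $k$ finite. Consider a round that starts at length $\ell$. By~\eqref{eq:super}, closing the disjoint segments gives length at most $F_k(C_k\ell)$. The subsequent moves multiply this by at most $c$. We have $c\,F_k(C_k\ell)\le F_k^s(\ell)$ for some $s$ that is independent of $\ell$. By~\eqref{eq:iter}, the final length is at most
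\[
F_k^{sm}(m)\le F_{k+1}((s+1)m).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
Every conversion can be turned into a valley by finitely many moves. Suppose that the labelling is bounded and $\lambda=n$ is finite. Then there is a $C$ such that, for a conversion of length $m\ge1$, the valley has length at most $F_n(Cm)$ and the number of moves is at most $F_n(Cm)^2$.
\end{theorem}

\begin{proof}
Enclose the conversion between two empty posts with label $\lambda$, and close this gate of order $\lambda$. A move at an empty post only carries a step across it. So $P$ consists of forward steps and $Q$ of backward steps. Deleting the posts, we have turned the conversion into the valley $PQ$. Lemma~\ref{lem:gate} bounds its length.

With successors identified, no step ever disappears. Each move carries one backward step from the left of one forward step to its right, and otherwise the steps keep their order. So each pair of steps of the final valley takes part in at most one move.
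\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, `only if']
Let $\B\in\BDCR_\lambda$ cover $\A$, and take $c$ large enough for both the cover and the moves. Lift a peak of length $m$ to $\B$, apply Theorem~\ref{thm:upper}, and map everything back. Empty steps are mapped to empty steps.

The image of the lifted peak is the given peak with at most $c^2m$ empty steps inserted. The image of each move is a $c^2$-move. If $\lambda=n\ge2$ is finite, the area is at most $c^2m+F_n(Ccm)^2$. By~\eqref{eq:super} and~\eqref{eq:iter}, this is at most $F_n(c'm)$ for a constant $c'$.
\end{proof}

\section{From Tilings to Labels}\label{sec:converse}

The converse has two parts. First we straighten an arbitrary tiling into a square grid, for which one label suffices but whose sides are far too long. Then we use the other labels to generate these long sides from short ones.

\begin{definition}[Grid]
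A \emph{$c$-grid} is a rectangular array of objects in which each object reduces in at most $c$ steps to its right neighbour and to its lower neighbour. It \emph{fills} a peak if its left column spells out the backward side and its top row spells out the forward side. Here each edge is either one step of the peak or an empty step.
\end{definition}

Repeating a row or a column of a grid gives a grid that fills the same peak.

\begin{lemma}\label{lem:grid}
If a peak of length $m$ has a $c$-tiling of area $N$, then it is filled by a $2c$-grid with at most $m+cN$ edges along each side.
\end{lemma}

\begin{proof}
We follow the tiling and maintain a partial grid whose domain is closed upwards and to the left. Its lower right boundary is a staircase. Read from bottom left to top right, the staircase spells out the current conversion. A backward step is a block of consecutive vertical edges, and a forward step is a block of consecutive horizontal edges. One edge of the block carries the step, and the others are empty. Initially the partial grid consists of the left column and the top row, with one edge for each step, including the inserted ones.

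Suppose that a move replaces $b\from^* a\to^* b'$ by $b\to^* d\from^* b'$. The peak is a concave corner of the staircase, with $a$ at the corner. Take the part of the column of $a$ from the top row down to $a$, and insert $c$ copies of it directly to its right. Likewise take the part of the row of $a$ from the left column to $a$, and insert $c$ copies directly below it.

The peak now forms the top and left border of an unfilled rectangle. Number its columns and rows from $0$. The top border equals $a$ in columns $0,\ldots,c$, and the left border equals $a$ in rows $0,\ldots,c$.

Along the bottom border we place the reduction from $b$ to $d$, followed by empty steps. Along the right border we place the reduction from $b'$ to $d$ in the same way. At the interior point in column $i$ and row $j$ we place
\begin{itemize}
\item the object of the top border in column $i$, if $j\le c$;
\item the object of the left border in row $j$, if $i\le c$;
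\item the object $d$, otherwise.
\end{itemize}
The first two clauses agree where both apply.

An interior row with $j\le c$ copies the top border up to its last edge. That edge leads through $b'$ to an object of the right border, in at most $2c$ steps. An interior row with $j>c$ stays at an object of the left border, then passes to $d$ in at most $2c$ steps, and stays there. The columns are symmetric. So we again have a partial $2c$-grid, and its staircase spells out the new conversion.

Each move adds $c$ rows and $c$ columns. At the end the staircase is a valley, so the domain is a rectangle.
\end{proof}

Next we describe planar diagrams with labelled horizontal and vertical steps. They are built from the following tiles.
\begin{itemize}
\item Two steps with the same label are closed by a square, with unchanged labels.
\item A $0$-step and a $k$-step, $k\ge1$, are closed as follows. Opposite the $0$-step are two $0$-steps. Opposite the $k$-step is a $k$-step, followed by a $(k-1)$-step if $k\ge2$.
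\end{itemize}
All these tiles are decreasing diagrams of size at most $2$.

\begin{lemma}\label{lem:fuel}
Let $n\ge2$. Tiling a row of $0$-steps against a column of $r$ steps with label $n-1$ terminates. The bottom row consists of $0$-steps, and each step of the top row has at least $F_n(r)$ descendants in it.
\end{lemma}

\begin{proof}
We claim that tiling $y$ horizontal $0$-steps against one vertical $k$-step terminates with $f_k(y)$ steps at the bottom. This is clear if $k=1$ or $y=0$. Otherwise the first $0$-step yields two steps and leaves the column $k,\,k-1$. By induction on $(k,y)$, the remaining steps yield $f_{k-1}(f_k(y-1))$ steps. This proves the claim.

So one $0$-step against a column with labels $k_1,\ldots,k_s$ yields $f_{k_s}(\cdots f_{k_1}(1)\cdots)$ steps. The column met by any step of the top row contains the original column as a subsequence. Each $f_k$ is increasing and satisfies $f_k(y)\ge y$. Hence the step has at least $f_{n-1}^r(1)$ descendants, and~\eqref{eq:f} applies.
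\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, `if']
Take a peak of length $m$ with source $a$. By Lemma~\ref{lem:grid} it is filled by a $2c$-grid with at most $M$ edges along each side. Choose $n$ and $r$ with $F_n(r)\ge M$, as follows.
\begin{itemize}
\item In case (i), $n$ is given and $M\le m+cF_n(cm)$. So we can take $r=c'm$ for a constant $c'$.
\item In case (ii), we take $r=3$ and $n$ large. This is possible because $F_{n+1}(3)=F_n(4)>F_n(3)$.
\end{itemize}

We build a finite planar diagram and a map $\varphi$ from it to $\A$. The top row starts with $r$ steps labelled $n-1$, which $\varphi$ sends to the empty step at $a$. It continues with $0$-steps. Their images are the steps of the forward side of the peak, with one empty step before, between and after them. The left column is defined in the same way from the backward side. Together they form a peak of length $2r+2m+2=O(m)$, whose image is the given peak up to empty steps.

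We complete the diagram in four blocks.

The top left block is an $r\times r$ array of squares with label $n-1$. It is mapped to $a$.

The top right block is the tiling of Lemma~\ref{lem:fuel}. Its vertical steps are mapped to empty steps. Whenever a horizontal step splits, the first half inherits its image and the second half is mapped to an empty step. So the image of the bottom row of this block is the forward side of the peak, with at least $M$ empty steps before, between and after its steps.

The bottom left block is the mirror image of this construction.

The bottom right block is now bordered by $0$-steps, and we fill it with squares labelled $0$. By repeating rows and columns, we enlarge the grid until its top row and left column agree with the images of these borders. The enlarged grid defines $\varphi$ on this block.

View the finished diagram as an ARS. Each object has at most one horizontal and one vertical step, and an object that has both is the source of a tile. So the labelling is decreasing, with labels below $n$ and diagrams of size at most $2$. Each step is mapped to a reduction of at most $2c$ steps.

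Let $\B$ be the disjoint union of these diagrams over all peaks of $\A$. Then $\B$ covers $\A$. It lies in $\BDCR_n$ in case (i), and in $\BDCR_\omega$ in case (ii).
\end{proof}

\section{Strictness for String Rewriting}\label{sec:strict}

We now show that every finite level is attained by a finite system. The idea is to take a stack machine that computes $f_k$, and to add rules that increase its current argument at any time. A cursor separates a store on its left from a stack of instructions on its right. The cursor is $\cur$ in normal operation, and $\lp{k}$ while it unfolds a loop for $f_k$.

\begin{definition}
For $n\ge2$, the string rewrite system $R_n$ has the rules below. Here $k$ ranges over $2,\ldots,n-1$, and $w_k$ abbreviates $\sv_{k-1}\si\si$.
\begin{center}
\begin{tabular}{llc@{\qquad\qquad}llc}
\toprule
& rule & label & & rule & label\\
\midrule
R1 & $\cur\to\sx\cur$ & $0$ & R6 & $\lp{k}\to\lp{k}w_k$ & $1$\\
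R2 & $\cur\si\to\sx\cur$ & $0$ & R7 & $\sx\lp{k}\to\lp{k}w_k$ & $1$\\
R3 & $\sx\sd\to\sd\sx\sx$ & $0$ & R8 & $\cur\sv_k\to\lp{k}$ & $k$\\
R4 & $\lm\sd\to\lm$ & $0$ & R9 & $\lm\lp{k}\to\lm\cur$ & $k$\\
R5 & $\cur\sv_1\to\sd\cur$ & $1$ & & & \\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

\begin{lemma}\label{lem:positive}
This rule labelling is decreasing, with diagrams of size at most $5$. Hence $R_n\in\BDCR_n$.
\end{lemma}

\begin{proof}
The left-hand sides of length two are distinct. Their first letters are among $\cur,\sx,\lm$, and their second letters are not. So the only overlaps are those of R1 and R6 with a longer left-hand side.

We list the five critical peaks by their source. Each valley starts from the result of R1 or R6.
\begin{align*}
\text{(a)}\quad &\cur\si: && \sx\cur\si\to_0\sx\sx\cur\from_0\sx\cur\\
\text{(b)}\quad &\cur\sv_1: && \sx\cur\sv_1\to_1\sx\sd\cur\to_0\sd\sx\sx\cur\from_0\sd\sx\cur\from_0\sd\cur\\
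\text{(c)}\quad &\cur\sv_k: && \sx\cur\sv_k\to_k\sx\lp{k}\to_1\lp{k}w_k\from_1\lp{k}\\
\text{(d)}\quad &\sx\lp{k}: && \sx\lp{k}w_k\to_1\lp{k}w_kw_k\from_1\lp{k}w_k\\
\text{(e)}\quad &\lm\lp{k}: && \lm\lp{k}w_k\to_k\lm\cur\sv_{k-1}\si\si\to^2_{<k}\lm\cur\si\si\to^2_0\lm\sx\sx\cur\from^2_0\lm\cur
\end{align*}
In (e), the two steps marked $<k$ are R5, R4 if $k=2$. Otherwise they are R8, R9 for $k-1$.

The labels of the peaks are $(0,0)$, $(0,1)$, $(0,k)$, $(1,1)$ and $(1,k)$, respectively. So each valley has the form~\eqref{eq:dd}. Steps that do not overlap are closed by a square, as in Example~\ref{ex:rule}.
\end{proof}

A \emph{configuration} is a string $\lm\,u\,\kappa\,w$. Its \emph{store} $u$ is a word over $\sx,\sd$, its \emph{cursor} $\kappa$ is $\cur$ or some $\lp{k}$, and its \emph{stack} $w$ is a word over $\si,\sv_1,\ldots,\sv_{n-1}$. Configurations rewrite to configurations.

\begin{lemma}\label{lem:negative}
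For every $m\ge1$, $R_n$ has a peak of configurations of length $2m+1$ such that every valley closing it has at least $F_n(m)$ steps.
\end{lemma}

\begin{proof}
We define the \emph{value} of a configuration. Start with $0$ and read the letters from left to right. The letters $\sx$ and $\si$ add one, and $\sd$ doubles. The letters $\sv_k$ and $\lp{k}$ apply $f_k$. The letters $\lm$ and $\cur$ do nothing. All these operations are increasing.

The rules R2, R3, R5 and R8 preserve the value, by inspection. So do R4 and R9, since $2\cdot0=f_k(0)=0$. So does R7, since $f_k(y+1)=f_{k-1}(f_k(y))+2$. The rules R1 and R6 increase the value. Thus no step decreases it.

Now consider the peak
\[
\lm\sx\cur\,\sv_{n-1}^m\;\from\;\lm\cur\,\sv_{n-1}^m\;\to^{2m}\;\lm\cur .
\]
Its left end has value $f_{n-1}^m(1)\ge F_n(m)$. The only reducts of its right end are the strings $\lm\sx^y\cur$. Such a string has value $y$ and is reached in exactly $y$ steps. So a common reduct has $y\ge F_n(m)$.
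\end{proof}

\begin{theorem}\label{thm:strict}
For $n\ge2$, the finite system $R_n$ is in $\BDCR_n$ and is not covered by any system in $\BDCR_{n-1}$. In particular,
\[
\BDCR_1\subsetneq\BDCR_2\subsetneq\BDCR_3\subsetneq\cdots,\qquad
\bigcup_{n<\omega}\BDCR_n\subsetneq\BDCR_\omega .
\]
\end{theorem}

\begin{proof}
Suppose that a system in $\BDCR_{n-1}$ covers $R_n$. By Theorem~\ref{thm:upper}, peaks of length $m$ in $R_n$ then have valleys of length at most $F_{n-1}(Cm)$ for some $C$. This contradicts Lemma~\ref{lem:negative} and~\eqref{eq:dom}.

For the last claim take the disjoint union of all $R_n$. It is in $\BDCR_\omega$, because the bound $5$ in Lemma~\ref{lem:positive} is independent of $n$.
\end{proof}

Together with Example~\ref{ex:rule}, we obtain a counterpart for confluence of Hofbauer's theorem~\cite{Hof}.

\begin{corollary}
Suppose that a finite linear term rewrite system is proven confluent by rule labelling with $n\ge2$ labels. Then its conversions of length $m$ are closed by valleys of length $F_n(O(m))$. This bound is optimal up to the constant in the argument. \qed
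\end{corollary}

\section{The Price of Using Fewer Labels}\label{sec:price}

Let $\mathcal{C}_n$ be the restriction of $R_n$ to configurations. It is countable and confluent, so by~\cite{EKO} two labels suffice for it. We determine how large the diagrams then have to be.

A decreasing labelling of $\mathcal{C}_n$ has \emph{diagrams of level $j$} if every local peak whose source has length $m$ has a decreasing diagram of size at most $D(m)$. Here $D$ is an increasing function of level $j$. The \emph{weight} of a conversion is its length plus the length of its longest string.

\begin{lemma}\label{lem:weights}
Suppose that $\mathcal{C}_n$ has a decreasing labelling with $k\ge2$ labels and diagrams of level $j\ge1$. Then conversions of weight $m$ are closed by valleys whose length is bounded by a function of $m$ of level $j+k-1$.
\end{lemma}

\begin{proof}
We follow the proof of Lemma~\ref{lem:gate}. We construct increasing functions $G_l$ such that closing a gate of order $l$ and weight $m$ gives weight at most $G_l(m)$. Each step lengthens a string by at most $3$.

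For order $1$, the sorted valley contains only strings of length $O(m)$. The fewer than $m$ moves at the posts have these strings as their sources. So $G_1(m)$ can be taken polynomial in $m$ and $D(O(m))$.

For order $l+1$, a round that starts at weight $z$ ends at a weight polynomial in $z$, $G_l(z)$ and $D(G_l(z))$. There are at most $m$ rounds. Hence $G_2$ has level $j+1$. For $j=1$ this uses that the $m$-fold iterate of a polynomial is doubly exponential. Each further order adds one level. We conclude as in Theorem~\ref{thm:upper}.
\end{proof}

\begin{theorem}\label{thm:price}
Let $2\le k<n$. Then $\mathcal{C}_n$ has a decreasing labelling with $k$ labels and diagrams of level $n-k+1$. It has none with $k$ labels and diagrams of level $n-k$.
\end{theorem}

\begin{proof}
The peaks of Lemma~\ref{lem:negative} have weight $O(m)$. So the second claim follows from Lemma~\ref{lem:weights} and~\eqref{eq:dom}.

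For the first claim let $j=n-k+1$, so $2\le j\le n-1$. Call $\sv_t$ \emph{high} if $t\ge j$. The \emph{tail} of a configuration is the part of its stack from the first high instruction onwards; it is empty if there is none. The rules R3 and R4 get label $0$. The other labels depend on the source of the step.
\begin{itemize}
\item A configuration is \emph{idle} if its cursor is $\cur$ and its stack equals its tail. Here R1 gets label $0$, and R8 for $\sv_t$ gets label $t-j+1$.
\item A configuration is \emph{busy} if its cursor is $\cur$ and it is not idle, or if its cursor is $\lp{t}$ with $t\le j$. Here R1 and R6 get label $1$, and all other rules get label $0$.
\item In the remaining configurations the cursor is $\lp{t}$ with $t>j$. Here R6 and R7 get label $1$, and R9 gets label $t-j+1$.
\end{itemize}
All labels are below $k$.

\emph{Claim.} Two idle or busy configurations of length at most $m$ that have the same tail $w$ are joined by $0$-steps. The number of steps is bounded by a function of $m$ of level $j$.

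To see this, run the machine without R1 and R6, always normalising the store first. The initial store is normalised in at most $2^m+m$ steps. Executing $\sv_t$ on the store $\sx^y$ yields the store $\sx^{f_t(y)}$. Its running time is bounded by the increasing function $\theta_t$ given by
\[
\theta_1(y)=y+2,\qquad \theta_t(y)=y+2+y\,\bigl(\theta_{t-1}(f_t(y))+2\bigr).
\]
So $\theta_t$ has level $t$.

Before reaching the tail, the run finishes at most one loop $\lp{t}$ with $t\le j$. It then executes at most $m$ further instructions, each of level at most $j-1$. So it reaches some $\lm\sx^y\cur w$ by $0$-steps, and both $y$ and the number of steps have level $j$. In this idle configuration R1 has label $0$. So the configuration with the smaller $y$ can catch up with the other. This proves the claim.

We now check the local peaks. A step by R3 or R4 overlaps with no other step and changes neither cursor nor stack. So it forms a square with any other step, with unchanged labels. The remaining nontrivial peaks are instances of (a)--(e) in Lemma~\ref{lem:positive}.
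\begin{itemize}
\item If the source is busy, one step has label $1$. Both results are idle or busy and have the same tail. The claim gives a decreasing diagram.
\item If the source is idle with first instruction $\sv_j$, the peak consists of R1 with label $0$ and R8 with label $1$. After R1 we apply R8, again with label $1$. Both sides are now busy with the same tail, and the claim completes the diagram.
\item Otherwise the peak is (c), (d) or (e) for an index $t>j$, and we use the valley listed there. In (d) all labels are $1$. In (c) and (e) the first step of the valley is the successor of the peak step with label $t-j+1\ge2$. All other steps have smaller labels.\qedhere
\end{itemize}
\end{proof}

Thus every two-label proof for $\mathcal{C}_n$ has diagrams that outgrow all iterates of $F_{n-2}$, although $n$ labels give diagrams of size $5$.

\section{Local Criteria beyond Decreasing Diagrams}\label{sec:criteria}

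Primitive recursive bounds are a consequence of decreasingness, and do not follow from finiteness alone. To show this we allow arbitrary diagram shapes.

\begin{definition}[Local criterion]
A \emph{local criterion} $K$ consists of a finite set of labels and, for each pair of labels, a finite set of allowed valley shapes. A shape is a pair of words of labels. A labelled ARS \emph{satisfies} $K$ if every local peak is closed by a valley whose shape is allowed for its labels. The criterion is \emph{sound} if every ARS that satisfies it is confluent.
\end{definition}

Decreasing diagrams with $n$ labels and size at most $c$ form a sound local criterion.

\begin{theorem}\label{thm:criteria}
Soundness of local criteria is $\Pi^0_2$-complete. For every computable function $g$, some system that satisfies a sound local criterion has valleys that are not bounded by $g$ in the length of the peak. In particular, some such system is not covered by any system in $\bigcup_{n<\omega}\BDCR_n$.
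\end{theorem}

A \emph{queue automaton} has finitely many states, a finite alphabet $\Gamma$, and a total transition function $\delta$. If $\delta(q,b)=(q',w)$, then in state $q$ it removes $b$ from the front of its queue, appends $w$, and enters state $q'$. It is \emph{mortal} if it empties its queue from every state and every queue content.

\begin{lemma}\label{lem:queue}
Mortality of queue automata is $\Pi^0_2$-hard.
\end{lemma}

\begin{proof}
Herman~\cite{Her} proved that it is $\Pi^0_2$-complete whether a deterministic Turing machine halts from every finite configuration. Write configurations as words with one marked cell. A finite automaton can read such a word and output its successor, padded with a blank at each end. It can also check that the word is a non-halting configuration.

Give every letter one of two colours. Our queue automaton divides what it reads into maximal blocks of one colour. For each block it appends the successor word in the other colour. It emits the first blank at once, and completes the output on reading the first letter of the next block. If a block fails the check, the automaton from then on only deletes.

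An infinite run of the Turing machine gives an infinite run of the automaton. Conversely, suppose that the automaton runs forever from some state and queue. Every block ends, because the letters appended meanwhile have the other colour. The outputs for consecutive blocks have different colours. So from some point on, the output for each block is later read as a block and passes the check. Following one block gives an infinite run of the Turing machine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
A criterion is a first-order sentence. By compactness, it is sound if and only if, for each pair of words labelling a peak, it entails the existence of a valley of some bounded length. This is a $\Pi^0_2$ condition.

Given a queue automaton, we define a criterion $K$. Its \emph{horizontal} labels are the letters $a\in\Gamma$ and the states $q$. Its \emph{vertical} labels are copies $\bar a$ of the letters and a marker $\$$. For two labels of the same kind we allow the square with unchanged labels and the empty valley.

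For a vertical and a horizontal label we allow exactly one shape, up to mirroring. Writing backward steps as inverses, these shapes are
\begin{align*}
\bar b^{-1}a&\Rightarrow a\,\bar b^{-1}, &
\$^{-1}a&\Rightarrow a\,\$^{-1}\bar a^{-1},\\
\bar b^{-1}q&\Rightarrow w\,q'\,\bar b^{-1}\quad\text{if }\delta(q,b)=(q',w), &
\$^{-1}q&\Rightarrow q\,\$^{-1}.
\end{align*}
For $X,Y\in\Gamma^*$ and $\delta(q,b)=(q',w)$ they give
\[
(\bar Y\$)^{-1}X\Rightarrow^* X\,(\bar Y\bar X\$)^{-1},\qquad
(\bar b\bar Y\$)^{-1}q\Rightarrow^* w\,(\bar Y\bar w\$)^{-1}q'\,\bar b^{-1}.
\]
So tiling the peak $(\bar Y\$)^{-1}Xq$ simulates the automaton from state $q$ with queue $YX$. If the queue becomes empty, the tiling ends in a valley $X'q'(\bar Y'\$)^{-1}$. Here $Y'$ has one letter for each transition.

Suppose that the automaton is mortal, and take a system that satisfies $K$. A \emph{horizontal block} is a reduction labelled $X$ or $Xq$. A \emph{vertical block} is one labelled $\bar Y$ or $\bar Y\$$. A peak of a vertical and a horizontal block is closed by a horizontal and a vertical block. This was just shown when both $q$ and $\$$ are present, and it is immediate from the shapes when one is missing.

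Hence the horizontal and the vertical relation commute. Each of them is confluent, since its reflexive closure has the diamond property. By the Hindley--Rosen lemma~\cite{Ter}, the union of two commuting confluent relations is confluent. So $K$ is sound.

Next take any state $q$ and queue $Y$. Tile $(\bar Y\$)^{-1}q$ as above, using fresh objects for every tile. Let $\A_{q,Y}$ be the resulting finite or infinite ARS. Each object has at most one horizontal and one vertical step. Every local peak that arises is eventually tiled, so $\A_{q,Y}$ satisfies $K$.

An object on the initial forward part of the current conversion never acquires a vertical step. An object on the final backward part never acquires a horizontal step. So the reducts of the two endpoints are exactly the objects that come to lie on these two parts. The parts meet only when the conversion has become a valley.

If the run from $(q,Y)$ is infinite, then $\A_{q,Y}$ is therefore not confluent. So $K$ is sound if and only if the automaton is mortal, and Lemma~\ref{lem:queue} gives hardness.

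If the run is finite, then every valley for this peak of length $|Y|+2$ is at least as long as the run. Suppose that every mortal automaton had running time at most $g(|Y|+2)$. Then mortality would be a $\Pi^0_1$ property, contradicting Lemma~\ref{lem:queue}. So some mortal automaton violates this bound, and the disjoint union of its systems $\A_{q,Y}$ is as required.

For the last claim take $g(m)=F_m(m)+m$. The same argument works for the bounds $g+C$ with $C$ a constant, since mortality is not $\Sigma^0_2$ either. Hence some mortal automaton violates all of them. Its valleys have no primitive recursive bound, and Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Conclusion}

The number of labels in a decreasing diagrams proof does measure the complexity of confluence, once the size of the diagrams is taken into account. For bounded diagrams, and up to covers, we have the following picture.
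\begin{center}
\begin{tabular}{ll}
\toprule
labels & area needed to tile a peak of length $m$\\
\midrule
$2$ & $2^{O(m)}$\\
$3$ & a tower of height $O(m)$\\
$n$ & $F_n(O(m))$\\
finitely many & primitive recursive\\
$\omega$ or more & finite\\
\bottomrule
\end{tabular}
\end{center}
The collapse to two labels is compatible with this because it moves the complexity into the elementary diagrams. Theorem~\ref{thm:price} shows that the exchange rate can be exactly one level per label.

The cover in Section~\ref{sec:converse} is built separately for each peak, so it is infinite even for a finite rewrite system. We have not shown that it can be chosen finitely presented.

\begin{open}
Is every finite linear term rewrite system with primitive recursive bounded tilings covered by a finite system that has a decreasing rule labelling?
\end{open}

Up to covers the hierarchy ends at $\omega$. Without covers our growth rates do not separate the higher levels.

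\begin{open}
Is $\BDCR_\lambda\subsetneq\BDCR_{\lambda+1}$ for every infinite ordinal $\lambda$?
\end{open}

\end{document}
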